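\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\nnz}{\mathsf{nnz}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\OMv}{\mathsf{OMv}}

\title{Offline Fully-Dynamic Matching and Vertex Cover\\ Below $\sqrt{n}$ Update Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $(1-\eps)$-approximate maximum matching and $(1+\eps)$-approximate minimum vertex cover in a fully dynamic bipartite graph whose updates are known in advance. For these problems Liu [FOCS 2024] obtained amortized update times $O(n^{.58}\eps^{-O(1)})$ and $O(n^{.723}\eps^{-O(1)})$. His tradeoffs stop at $n^{1/2}$ and $n^{2/3}$, however fast dense matrices can be multiplied. We go below both limits.
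\begin{itemize}
\item We maintain the matching and the vertex cover together, with zero error, in expected amortized time $\Ot(n^{.4995}\eps^{-6})$. For matching, the same exponent holds in general graphs with high probability. This improves on the exponent $.58$ of Mitrovi\'c and Sheu.
\item The main tool is a deterministic algorithm that multiplies two sparse matrices with inner dimension $n$ in $\Ot(n^{.4995})$ time per input nonzero and output entry. It takes the recent thin matrix product technique of Alman and Vassilevska Williams past the square-root threshold.
\end{itemize}
\end{abstract}

\section{Introduction}

Consider an $n$-vertex bipartite graph $G=(V=L\cup R,E)$ whose edges are inserted and deleted over time. After each update we want to hold a matching within a factor $1-\eps$ of the maximum, and a vertex cover within a factor $1+\eps$ of the minimum. When the updates arrive online, Liu \cite{Liu24} achieves amortized time $\eps^{-O(1)}n/2^{\Omega(\sqrt{\log n})}$ for both problems. He also shows that time $n^{1-\Omega(1)}\eps^{-O(1)}$ for vertex cover would refute the $\OMv$ conjecture of \cite{HKNS15}.

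This paper is about the \emph{offline} problem, where the whole update sequence is part of the input. Here fast matrix multiplication helps. Up to factors of $\eps^{-O(1)}$, Liu obtains amortized time $n^{.58}$ for matching and $n^{.723}$ for vertex cover \cite[Theorems 5 and 6]{Liu24}. We know of no later improvement to these algorithms. Matrix multiplication has become faster since then \cite{Ope26,Uzn26}, and substituting the new bounds into Liu's analysis gives $n^{.536}$ and $n^{.684}$. No such substitution can give less than $n^{1/2}$ and $n^{2/3}$.\footnote{In the notation of Section~\ref{sec:prelim}, his exponents solve $\omega(1,x,x)=3x$ and $\omega(1,1,x)=3x$. Theorem~\ref{thm:rect} gives $x\le4-2\sqrt3$ and $x\le(1+\sqrt3)/4$. The trivial bounds $\omega(1,x,x)\ge1+x$ and $\omega(1,1,x)\ge2$ give $x\ge1/2$ and $x\ge2/3$.} We show that both problems can be solved with an exponent strictly below $1/2$. We do not improve the online bounds.

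\subsection{Offline dynamic matching and vertex cover}

Graphs start empty, and all solutions are maintained explicitly.

\begin{theorem}\label{thm:main}
Let $\eps\in(0,1]$. Given an offline sequence of edge updates to an $n$-vertex bipartite graph, one can maintain a matching $M$ and a vertex cover $C$ with $|C|\le(1+\eps)|M|$ in expected amortized time $\Ot(n^{.4995}\eps^{-6})$. The output is always correct.
\end{theorem}

No matching is larger than any vertex cover, so $M$ is $(1-\eps)$-approximate and $C$ is $(1+\eps)$-approximate. The matching bound extends to general graphs through the framework of Mitrovi\'c and Sheu \cite{MS25}, who had extended Liu's exponent $.58$ to that setting.

\begin{theorem}\label{thm:general}
Given an offline sequence of polynomially many edge updates to an arbitrary $n$-vertex graph, one can maintain a $(1-\eps)$-approximate matching with high probability in amortized time $\Ot(n^{.4995}\eps^{-O(1)})$.
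\end{theorem}

\subsection{Sparse matrix multiplication}

We reduce both dynamic problems to the following statement. Here $\nnz$ counts nonzero entries, and matrices are given as lists of their nonzeros.

\begin{theorem}\label{thm:sparse}
Let $X\in\Z^{a\times n}$ and $Y\in\Z^{n\times b}$ have entries of absolute value $n^{O(1)}$. Then $XY$ can be computed deterministically in time $\Ot\big((\nnz(X)+\nnz(Y)+ab)\cdot n^{.4995}\big)$.
\end{theorem}

The critical case is an $n\times n$ matrix with $\sqrt n$ nonzeros in every row and column, multiplied by a dense $n\times\sqrt n$ matrix. The naive method takes $n^2$ time, and treating $X$ as dense takes at least as long. Theorem~\ref{thm:sparse} gives $\Ot(n^{1.9995})$.

\paragraph{Interpretation of results.} The margin below $1/2$ is small and the hidden constants are enormous. The point is that $\sqrt n$ is not the answer, and for vertex cover this cannot be shown without progress on the critical case.

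To see this, consider triangle detection in a tripartite graph with parts $L,R,Q$ of sizes $n,n,\sqrt n$, where the graph $G$ between $L$ and $R$ has maximum degree $\sqrt n$. Liu's reduction from $\OMv$ applies to it. Insert $G$, and for each $q\in Q$ temporarily attach a pendant edge to every vertex outside the neighborhood $N(q)$. A $(1+\eps)$-approximate cover then has at most $\mu(G[N(q)])+2\eps n$ vertices in $N(q)$, where $\mu$ denotes maximum matching size. If it has more than $2\eps n$ of them, then $q$ lies in a triangle. Otherwise we scan their edges. So update time $n^{1/2-c}\eps^{-C}$ gives triangle detection in time $O(n^{2-c}\eps^{-C}+\eps n^2)$, which is truly subquadratic for a suitable $\eps$.

The exponent $.4995$ uses the 2026 bound on rectangular matrix multiplication stated as Theorem~\ref{thm:rect}. With only the earlier bounds of \cite{ADVXXZ25}, all three theorems hold with exponent $.5275$ (Remark~\ref{rem:old}). This is already less than Liu's analysis gives with the new bounds.

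\subsection{Previous work}

\paragraph{Fully dynamic matching.} Gupta and Peng \cite{GP13} obtained update time $O(\sqrt m\eps^{-2})$ for $m$-edge graphs by recomputing the matching only once every $\Theta(\eps\mu(G))$ updates. We also use this lazy recomputation. Other online algorithms have running times governed by the density of ordered Ruzsa--Szemer\'edi graphs \cite{BG24,AKK25}, for which no polynomial saving is known to us. The idea of solving the offline problem by batching induced subgraph queries from different times into a matrix product is Liu's \cite{Liu24}.

\paragraph{Matching in other settings.} Auction and push-relabel methods reduce approximate bipartite matching to $\eps^{-O(1)}$ maximal matching computations \cite{ALT21,LRZ23}. Lemma~\ref{lem:outer} is a variant of these methods. We include its proof because we need the queries to have short descriptions. The sampling in Lemma~\ref{lem:maximal} is in the style of the parallel algorithms of \cite{II86,Lub86}.

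\paragraph{Sparse and thin matrix products.} Yuster and Zwick \cite{YZ05} multiply sparse matrices by treating light indices naively and heavy indices with a dense algorithm. We use this step too, but it gains nothing in the critical case. The closest work to Section~\ref{sec:matrix} is that of Alman and Vassilevska Williams \cite{AV26}. Using an identity of Sch\"onhage \cite{Sch81}, they compute $N^2/d^{\Omega(1)}$ prescribed entries of an $N\times d\times N$ product in time $N^2/d^{\Omega(1)}$ when $d\le N^{.12}$. Majdoddin \cite{Maj26} extends the range to $d\le N^{.172}$. We need $d$ slightly above $N^{1/2}$, which Lemma~\ref{lem:masked} provides when sufficiently few entries are prescribed. Uzna\'nski \cite{Uzn26} has combined his rectangular bound with the $(\min,+)$-product of \cite{AV26} to break a similar threshold, $n^{2.5}$, for unweighted directed shortest paths.

\subsection{Preliminaries}\label{sec:prelim}

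\paragraph{General notation.} We work on a word RAM with $O(\log n)$-bit words. The notation $\Ot(\cdot)$ hides factors polylogarithmic in $n$ and $\eps^{-1}$, including the cost of sorting and dictionaries. We write $[m]=\{1,\dots,m\}$, and $1_S$ for the indicator vector of $S$. Throughout,
\[ \kappa:=.4995 \qquad\text{and}\qquad \rho:=.50051. \]

\paragraph{Graphs.} $G[S]$ is the subgraph induced by $S$. An edge is \emph{isolated} if it shares no endpoint with another edge. We write $U$ for the number of updates, and we discard vertices that no update touches. We may assume $U\le2n^2$: cut a longer sequence into epochs of $n^2$ updates, and begin each epoch by inserting the current edges into an empty graph. We use the following result to estimate $\mu(G)$.

\begin{theorem}[\cite{BHI18}]\label{thm:bhi}
A vertex cover of size at most $3$ times the minimum can be maintained deterministically in a fully dynamic graph in $O(\log n)$ amortized time.
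\end{theorem}

The size $\widehat\mu$ of this cover satisfies $\mu(G)\le\widehat\mu\le6\mu(G)$.

\paragraph{Matrix multiplication.} Let $\omega(x,y,w)$ be the exponent of multiplying an $N^x\times N^y$ matrix by an $N^y\times N^w$ matrix over $\mathbb{Q}$. This function is symmetric, homogeneous and convex. For a fixed shape, every larger exponent is attained by recursing on one fixed bilinear identity with rational coefficients (see \cite{BCS97}).

\begin{theorem}[{\cite[Corollary 1.2]{Uzn26}, building on \cite{Ope26}; see also \cite{ABZ26}}]\label{thm:rect}
For every $y\ge1/2$ we have $\omega(1,y,1)\le1+y+\frac1{4y}$.
\end{theorem}

By symmetry and homogeneity, whenever $0<x\le2y$,
\begin{equation}\label{eq:rect}
\omega(x,y,x)=\omega(x,x,y)\le x+y+\frac{x^2}{4y}=2x+\frac{(2y-x)^2}{4y}.
\end{equation}
We will use only finitely many bilinear identities. Fix an odd prime $p$ that divides none of their denominators. We compute integer products in the ring $\cR=\Z/p^e\Z$, where $p^e=n^{O(1)}$ is more than twice the largest possible absolute value of an output entry. Operations in $\cR$ take constant time, and $2$ is invertible.

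\subsection{Overview of the dynamic algorithm}

We compute fresh solutions only at \emph{checkpoints}, spaced $\Theta(\eps\mu(G))$ updates apart. At one checkpoint, $\eps^{-O(1)}$ maximal matchings in induced subgraphs yield both the matching and the cover. We answer one such query for every checkpoint at once. There are two main differences from \cite{Liu24}.

First, we subsample edges where Liu subsamples vertices. A maximal matching can be assembled from the isolated edges of $O(\log^2n)$ random subgraphs, and isolated edges can be read off from two matrix-vector products. This avoids listing polynomially many edges per vertex.

Second, we do not contract the graph when $\mu(G)\ll n$, so we never have to lift a vertex cover back from a contraction. We group the edges by lifetime using a segment tree. All edges of a group are present together, so the group has a vertex cover of size $O(\mu(G))$, and we need only those rows of its adjacency matrix. Each query vector is a sparse perturbation of one of four fixed vectors. The resulting products have total input and output size $\Ot(U\eps^{-O(1)})$, and Theorem~\ref{thm:sparse} finishes the proof.

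\subsection{Overview of the matrix algorithm}

By transposition, the critical case amounts to computing $N^{3/2}$ prescribed entries of an $N\times\sqrt N\times N$ product. Following \cite{AV26}, we write each entry as a short inner product plus a few lookups in shared tables. The tables have total size $N^{2-\Theta(\delta)}$, for a small parameter $\delta$.

The new step is how the tables are filled. We show that each table is itself a matrix product. Its outer dimension is $N^{1-O(\delta)}$ and its inner dimension is $N^{1/2+O(\delta)}$. By \eqref{eq:rect}, such a product costs only $N^{O(\delta^2)}$ per entry. The gain in the exponent is linear in $\delta$ and the loss is quadratic, so a small $\delta$ wins.

\section{Dynamic Matching and Vertex Cover}\label{sec:dynamic}

In this section we prove Theorems~\ref{thm:main} and~\ref{thm:general}, assuming Theorem~\ref{thm:sparse}.

\subsection{Primal-dual framework}

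When $\mu(G)\ll n$ we cannot afford to write down arbitrary vertex sets, so we restrict the queries.

\begin{definition}[Simple sets]
Fix a partition $V=L\cup R$, which is arbitrary if the graph is not bipartite. A set $S\subseteq V$ is \emph{$s$-simple} if it is given as one of $\emptyset,L,R,V$ together with a list of at most $s$ vertices on which $S$ differs from that set.
\end{definition}

\begin{lemma}\label{lem:outer}
Let $G$ be bipartite with $\mu=\mu(G)$, and let $K\ge1$ be an integer. There is a deterministic algorithm that returns a matching $M$ and a vertex cover $C$ with $|C|\le(1+2/K)|M|$. It accesses $G$ only through $K^4$ adaptive queries, each asking for a maximal matching of $G[S]$ for a $2K\mu$-simple set $S$. It spends $\Ot(K(\mu+1))$ time per query.
\end{lemma}

\begin{proof}
We keep a matching $M$, initially empty, and labels $y_v\in\{0,\dots,K\}$, initially $K$ on $L$ and $0$ on $R$. A vertex $u\in L$ is \emph{active} if it is unmatched and $y_u>0$. We run $K^3$ rounds of the following steps.
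\begin{enumerate}
\item For $j\in[K]$, let $A_j$ be the set of active vertices with label $j$, and let $B_j$ be the set of vertices of $R$ with label $K-j$. Query a maximal matching $M_j$ of $G[A_j\cup B_j]$. These vertex sets are disjoint, so $M'=\bigcup_jM_j$ is a matching.
\item Decrement the label of every active vertex not covered by $M'$.
\item For each $uv\in M'$ with $v\in R$, remove the edge of $M$ at $v$ if there is one, add $uv$ to $M$, and increment $y_v$. We say that the left endpoint of a removed edge is \emph{evicted}.
\end{enumerate}
The labels stay in range because $j\ge1$. After every round:
\begin{enumerate}
\item[(a)] $y_u+y_v\ge K$ for every edge $uv$;
\item[(b)] $y_u+y_v=K+1$ for every $uv\in M$;
\item[(c)] $y_v=0$ for every unmatched $v\in R$.
\end{enumerate}
For (a), suppose that $y_u+y_v=K$ and $u$ is decremented. Then $u\in A_j$ and $v\in B_j$ for some $j$. By maximality $M_j$ covers $v$, so $v$ is incremented. For (b), the equality holds when an edge enters $M$, and neither label changes while the edge remains. For (c), a vertex of $R$ is matched whenever it is incremented, and it stays matched from then on.

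From now on let $M$ be the final matching. The number of edges ever added in step 3 is $\sum_{v\in R}y_v\le K|M|$, and this also bounds the number of evictions. Split the rounds into $K^2$ windows of $K$ consecutive rounds. Some window contains at most $|M|/K$ evictions. Every vertex that is active at the end of this window was evicted during it, since otherwise it would have been decremented $K$ times. Moreover, the number of active vertices never increases, because each eviction is caused by an active vertex becoming matched. So at most $|M|/K$ vertices are active at the end. By (b) and (c),
\[ \sum_{v\in V}y_v\le(K+1)|M|+K\cdot|M|/K=(K+2)|M|. \]
For $\theta\in[K]$ let $C_\theta=\{u\in L:y_u\ge\theta\}\cup\{v\in R:y_v\ge K+1-\theta\}$. An edge missed by $C_\theta$ would have label sum at most $K-1$, so $C_\theta$ is a vertex cover by (a). Since $\sum_\theta|C_\theta|=\sum_vy_v$, the smallest $C_\theta$ has the required size.

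At most $2K\mu$ vertices are ever matched, and we store only their labels. After $i$ rounds, all other vertices of $L$ have label $\max\{K-i,0\}$, and all other vertices of $R$ have label $0$. Hence every query set is $2K\mu$-simple, and the final sets $C_\theta$ contain only stored vertices. This gives the time bound.
\end{proof}

\subsection{Answering maximal matching queries offline}

The next two lemmas do not need bipartiteness. Their input is a \emph{batch}, which consists of $U$ updates, $t$ checkpoints in the update sequence, and a set $S_i$ for each checkpoint, where $U,t\le n^{O(1)}$. Let $G_i$ be the graph at checkpoint $i$. Let $s_i\ge\mu(G_i)+1$ be such that $S_i$ is $s_i$-simple. The \emph{size} of the batch is $\sigma=U+\sum_is_i$.

\begin{lemma}\label{lem:probe}
Given a batch of size $\sigma$, in deterministic time $\Ot(\sigma n^\kappa)$ we can do the following for every $i\in[t]$: decide whether $G_i[S_i]$ has an edge, and find a matching of $G_i[S_i]$ that contains all of its isolated edges.
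\end{lemma}

\begin{proof}
Build a balanced binary tree on $[t]$, and let $I_\nu$ be the interval of leaves below node $\nu$. Each insertion creates an edge that is present for an interval of checkpoints. Split this interval into $O(\log n)$ intervals $I_\nu$, and store the edge at those nodes. Let $H_\nu$ be the graph of edges stored at $\nu$. Then $\sum_\nu|E(H_\nu)|=\Ot(U)$, and $G_i$ is the union of the $O(\log n)$ graphs $H_\nu$ with $i\in I_\nu$.

Fix a node $\nu$ that stores an edge. Let $C_\nu$ be the set of endpoints of a greedy maximal matching of $H_\nu$. It is a vertex cover of $H_\nu$, and $|C_\nu|\le2\mu(G_i)\le2s_i$ for every $i\in I_\nu$. Identify $V$ with $[n]$. Let $X$ consist of the rows of the adjacency matrix of $H_\nu$ indexed by $C_\nu$, and let $\Gamma=\mathrm{diag}(1,\dots,n)$. We compute $X1_{S_i}$ and $X\Gamma1_{S_i}$ for all $i\in I_\nu$.

To do so, write $1_{S_i}=1_{B_i}+\delta_i$, where $B_i\in\{\emptyset,L,R,V\}$ and $\nnz(\delta_i)\le s_i$. The products with the four possible vectors $1_{B_i}$ take $\Ot(|E(H_\nu)|)$ time. Let $Y$ have columns $\delta_i$ and $\Gamma\delta_i$ for $i\in I_\nu$. Both $\nnz(Y)$ and the number $2|C_\nu||I_\nu|$ of entries of $XY$ are $O(\sum_{i\in I_\nu}s_i)$. So Theorem~\ref{thm:sparse} computes $XY$ in time
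\[ \Ot\Big(\Big(|E(H_\nu)|+\sum_{i\in I_\nu}s_i\Big)n^\kappa\Big). \]
The sum of this over all nodes is $\Ot(\sigma n^\kappa)$.

For $c\in C_\nu\cap S_i$, the entry $(X1_{S_i})_c$ is the degree of $c$ in $H_\nu[S_i]$. Each $C_\nu$ covers $H_\nu$, so $G_i[S_i]$ has an edge exactly when one of these degrees is positive for some $\nu$ with $i\in I_\nu$. When a degree equals $1$, the unique neighbor of $c$ is $(X\Gamma1_{S_i})_c$, and we record this edge for checkpoint $i$. Every recorded edge belongs to $G_i[S_i]$. Every isolated edge of $G_i[S_i]$ is recorded, because it lies in some $H_\nu$ and has an endpoint in $C_\nu$. We return a greedy maximal matching of the $\Ot(s_i)$ recorded edges, which must contain all the isolated ones.
\end{proof}

\begin{lemma}\label{lem:maximal}
Given a batch of size $\sigma$, we can find a maximal matching of $G_i[S_i]$ for every $i\in[t]$ with zero error. The time is $\Ot(\sigma n^\kappa)$, both in expectation and with high probability.
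\end{lemma}

\begin{proof}
Start with empty matchings $M_i$. A \emph{pass} has one phase for each $D=2^{\lceil\log_2n\rceil},\dots,4,2,1$, and each phase has $\Theta(\log n)$ rounds. In a round, keep each insertion, together with the deletion that undoes it, independently with probability $1/(4D)$. Apply Lemma~\ref{lem:probe} to the kept updates. For each $i$, add the returned matching to $M_i$ and remove its endpoints from $S_i$. At most $2\mu(G_i)$ vertices are ever removed, so $S_i$ remains $3s_i$-simple.

After a pass, apply Lemma~\ref{lem:probe} to the full update sequence. If no $G_i[S_i]$ has an edge, then every $M_i$ is maximal and we stop. Otherwise we run another pass. A pass takes time $\Ot(\sigma n^\kappa)$, so it suffices to show that it succeeds with high probability.

Suppose that $G_i[S_i]$ has maximum degree at most $D$ when phase $D$ starts, as it does in the first phase. In each round, a given edge is kept and isolated with probability at least $\frac1{4D}(1-\frac{2D}{4D})=\frac1{8D}$. For edges at a common vertex these events are disjoint. So a vertex of current degree above $D/2$ is removed with probability at least $1/16$. Degrees never increase, so with high probability no vertex of degree above $D/2$ is left when the phase ends. By induction and a union bound over vertices, checkpoints and phases, no edge is left after the phase $D=1$.
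\end{proof}

\subsection{Offline algorithm for bipartite graphs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the algorithm of Theorem~\ref{thm:bhi} on the update sequence. Put the first checkpoint at the empty graph. If the estimate at checkpoint $i$ is $\widehat\mu_i$, put the next checkpoint $1+\lfloor\eps\widehat\mu_i/54\rfloor$ updates later. Write $\mu_i=\mu(G_i)$. Each gap has length $\Omega(\eps(\mu_i+1))$, and the last checkpoint has $\mu_t\le U$. Therefore
\begin{equation}\label{eq:checkpoints}
\sum_{i\in[t]}(\mu_i+1)=O(U/\eps).
\end{equation}

Set $K=\lceil4/\eps\rceil$ and run Lemma~\ref{lem:outer} on all the graphs $G_i$ in lockstep. By \eqref{eq:checkpoints}, the $j$-th queries of these runs form a batch of size $O(KU/\eps)$. We answer it by Lemma~\ref{lem:maximal}. There are $K^4$ batches, so the expected total time is $\Ot(Un^\kappa\eps^{-6})$. At each checkpoint we obtain a matching $M_i$ and a vertex cover $C_i$ with $\mu_i\le|C_i|\le(1+\eps/2)|M_i|$.

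At checkpoint $i$ we set $(M,C)=(M_i,C_i)$. Until the next checkpoint, we remove deleted edges from $M$ and add one endpoint of each inserted edge to $C$. This keeps $M$ a matching and $C$ a vertex cover. The number of updates handled in this way is at most $\eps\widehat\mu_i/54\le\eps\mu_i/9\le\eps|M_i|/6$. Hence at all times
\[ |C|\le(1+2\eps/3)|M_i|\le(1+\eps)(1-\eps/6)|M_i|\le(1+\eps)|M|. \qedhere \]
\end{proof}

\subsection{Offline algorithm for general graphs}

We replace Lemma~\ref{lem:outer} by the following result. Maximal matchings implement its oracle with $\lambda=1/2$.

\begin{theorem}[{\cite[Section 6 and Theorem 6.2]{MS25}}]\label{thm:ms}
Let $H$ be an $N$-vertex graph with $\mu(H)=\Omega(\eps N)$, and let $\lambda>0$ be a constant. Suppose an oracle takes $\delta>0$ and a vertex subset of $H$ or of its bipartite double cover, and returns a matching of size at least $\lambda\delta N$ in the induced subgraph whenever one of size $\delta N$ exists. Then a randomized algorithm finds a $(1-\eps)$-approximate matching of $H$ with high probability, using $\Ot(\eps^{-O(1)})$ adaptive oracle calls and $\Ot(N\eps^{-O(1)})$ additional time.
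\end{theorem}

To satisfy the hypothesis on $\mu(H)$ we use random contractions, as in \cite{Kis23,Liu24}.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Assume $\eps<1/2$, and choose the checkpoints as above. For each power of two $s\le2n$, draw $\Theta(\log n)$ independent uniformly random maps $V\to[N_s]$, where $N_s=\lceil8s/\eps\rceil$. Each map defines a contracted graph $H$, in which we discard loops and merge parallel edges. An update to $G$ causes $O(1)$ updates to $H$ and to its double cover. We record the history of every edge of $H$, together with a current preimage in $G$. At any checkpoint we can then test adjacency in $H$, and lift an edge of $H$ to $G$, in $\Ot(1)$ time. A matching of $H$ lifts to a matching of $G$ of the same size.

A checkpoint with $s/2<\widehat\mu_i\le s$ uses the maps of scale $s$. Fix a maximum matching of $G_i$. Call one of its edges bad if an endpoint has the same image as some other matched vertex. An edge is bad with probability at most $4\mu_i/N_s\le\eps/2$. By Markov's inequality, with probability at least $1/2$ we have $\mu(H)\ge(1-\eps)\mu_i=\Omega(\eps N_s)$ at this checkpoint.

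For each map, run Theorem~\ref{thm:ms} in lockstep at all checkpoints that use it. Abort any run that exceeds its bound on time or calls. Every query set is $O(N_s)$-simple, and $N_s=O(\mu_i/\eps)$. By \eqref{eq:checkpoints}, each batch has size $O(U\eps^{-2})$, on a graph with $O(n/\eps)$ vertices. Lemma~\ref{lem:maximal} therefore gives total time $\Ot(Un^\kappa\eps^{-O(1)})$.

At each checkpoint take the largest valid lifted matching. With high probability it has size at least $(1-2\eps)\mu_i$. Removing deleted edges until the next checkpoint keeps it $(1-O(\eps))$-approximate. Rescaling $\eps$ completes the proof.
\end{proof}

\section{Sparse Matrix Multiplication}\label{sec:matrix}

\subsection{An identity for many inner products}

The identity in this subsection is a Fourier form of a tensor power of Sch\"onhage's identity \cite{Sch81}. The idea of splitting such a power into terms shared by many outputs and a few terms evaluated for each output is from \cite{AV26}. We give a direct proof.

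Let $z\ge1$, $k=2z$ and $r\ge k$ be integers, and let $\Sigma=\mathbb{F}_2^2$. For $\alpha,u\in\Sigma^r$ define $\chi_\alpha(u)=(-1)^{\langle\alpha,u\rangle}$ and $\supp(\alpha)=\{\ell\in[r]:\alpha_\ell\ne0\}$. For $K\subseteq[r]$, let $\overline K=[r]\setminus K$, and let $\Phi_K$ be the set of the $3^{|K|}$ vectors with support exactly $K$. The letters $I$ and $I'$ always denote $k$-element subsets of $[r]$.

Suppose that for every $I$ and all $\alpha,\beta\in\Phi_I$ we are given functions $x_{\alpha,\beta},y_{\alpha,\beta}:\Sigma^{\overline I}\to\cR$. Each $I$ then describes a matrix product of shape $4^{r-k}\times9^k\times4^{r-k}$, with entries $\sum_{\alpha,\beta\in\Phi_I}x_{\alpha,\beta}(u)y_{\alpha,\beta}(v)$. We superimpose the inputs of all these products in two functions on $\Sigma^r\times\Sigma^r$:
\begin{equation}\label{eq:FG}
\begin{aligned}
F(u,v)&=\sum_I\sum_{\alpha,\beta\in\Phi_I}x_{\alpha,\beta}(u_{\overline I})\,\chi_\alpha(u)\chi_\beta(v),\\
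G(u,v)&=\sum_I\sum_{\alpha,\beta\in\Phi_I}y_{\alpha,\beta}(v_{\overline I})\,\chi_\alpha(u)\chi_\beta(v).
\end{aligned}
\end{equation}
For $J\subseteq[r]$, let $F^J$ and $G^J$ be obtained by averaging over the coordinates $u_J$ and $v_J$.

A \emph{cell} $Q$ is specified by a set $I$ and by $u_0,v_0\in\Sigma^{\overline I}$. It consists of the $16^k$ points $(u,v)$ with $u_{\overline I}=u_0$ and $v_{\overline I}=v_0$. Write $\E_Q$ for the average over $Q$. For $\alpha,\beta$ supported inside $I$, let $\widehat F_Q(\alpha,\beta)=\E_Q[F(u,v)\chi_\alpha(u)\chi_\beta(v)]$, and define $\widehat G_Q$ in the same way. For $K\subseteq I$ put
\[ w_Q(K)=\sum_{\alpha,\beta\in\Phi_K}\widehat F_Q(\alpha,\beta)\,\widehat G_Q(\alpha,\beta). \]
Since $2$ is invertible in $\cR$, these averages are defined and Parseval's identity holds.

\begin{lemma}\label{lem:identity}
For every cell $Q=(I,u_0,v_0)$,
\begin{multline}\label{eq:identity}
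\sum_{\alpha,\beta\in\Phi_I}x_{\alpha,\beta}(u_0)y_{\alpha,\beta}(v_0)\\
=\sum_{J\subseteq I,\ |J|\le z}(-1)^{|J|}\,\E_Q[F^JG^J]\;-\;(-1)^z\sum_{K\subseteq I,\ |K|<z}\binom{k-|K|-1}{z}w_Q(K).
\end{multline}
\end{lemma}

\begin{proof}
Consider the term of $F$ indexed by $I'$ and $\alpha',\beta'\in\Phi_{I'}$. On $Q$ it is a function of $u_{I\setminus I'}$, times a character of $u_{I\cap I'}$, times a character of $v_{I\cap I'}$. Both characters are nontrivial in every coordinate of $I\cap I'$. So the term contributes to $\widehat F_Q(\alpha,\beta)$ only if
\[ \supp(\beta)=I\cap I'\subseteq\supp(\alpha). \]
Thus $\widehat F_Q(\alpha,\beta)=0$ unless $\supp(\beta)\subseteq\supp(\alpha)$. If $\alpha,\beta\in\Phi_I$, then only $I'=I$ contributes, because $|I'|=|I|$, and so $\widehat F_Q(\alpha,\beta)=x_{\alpha,\beta}(u_0)$. The same statements hold for $G$ with the roles of $\alpha$ and $\beta$ exchanged. Hence the left side of \eqref{eq:identity} is $w_Q(I)$. Also, $\widehat F_Q(\alpha,\beta)\widehat G_Q(\alpha,\beta)=0$ unless $\supp(\alpha)=\supp(\beta)$.

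For $J\subseteq I$, averaging over $u_J$ and $v_J$ keeps exactly the Fourier coefficients on $Q$ with $\alpha_J=\beta_J=0$. Parseval's identity therefore gives $\E_Q[F^JG^J]=\sum_{K\subseteq I\setminus J}w_Q(K)$. So the coefficient of $w_Q(K)$ in the first sum on the right of \eqref{eq:identity} is
\[ \sum_{i=0}^z(-1)^i\binom{k-|K|}{i}=\begin{cases}1&\text{if }K=I,\\(-1)^z\binom{k-|K|-1}{z}&\text{otherwise.}\end{cases} \]
The last expression vanishes when $z\le|K|<k$, since $k=2z$. The second sum cancels the terms with $|K|<z$, and only $w_Q(I)$ remains.
\end{proof}

The second sum in \eqref{eq:identity} has $\sum_{i<z}\binom{2z}{i}9^i\le36^z$ products, while the left side has $81^z$. The functions $F^JG^J$ in the first sum do not depend on $I$, so they can be shared. The next lemma shows that they are matrix products.

Let $\Phi=\bigcup_I\Phi_I$. For $\alpha,\beta\in\Phi_I$ define
\[ f_\beta(u)=\sum_{\alpha'\in\Phi_I}x_{\alpha',\beta}(u_{\overline I})\chi_{\alpha'}(u),\qquad g_\alpha(v)=\sum_{\beta'\in\Phi_I}y_{\alpha,\beta'}(v_{\overline I})\chi_{\beta'}(v). \]
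Let $f^J_\beta$ and $g^J_\alpha$ be their averages over the coordinates in $J$.

\begin{lemma}\label{lem:factor}
For every $J\subseteq[r]$ and all $u,v\in\Sigma^{\overline J}$,
\[ F^J(u,v)\,G^J(u,v)=\sum_{\alpha,\beta\in\Phi:\ \alpha_J=\beta_J=0}\big(f^J_\beta(u)\chi_\alpha(u)\big)\cdot\big(g^J_\alpha(v)\chi_\beta(v)\big). \]
\end{lemma}

\begin{proof}
By \eqref{eq:FG}, $F=\sum_{\beta\in\Phi}f_\beta(u)\chi_\beta(v)$ and $G=\sum_{\alpha\in\Phi}g_\alpha(v)\chi_\alpha(u)$. Averaging gives $F^J=\sum_{\beta_J=0}f^J_\beta(u)\chi_\beta(v)$ and $G^J=\sum_{\alpha_J=0}g^J_\alpha(v)\chi_\alpha(u)$. Multiply the two sums and regroup the factors.
\end{proof}

\subsection{Prescribed entries past the square-root threshold}

\begin{lemma}\label{lem:masked}
Let $P,Y\in\cR^{N\times d}$ with $d\le N^\rho$, and let $W\subseteq[N]^2$. The entries of $PY^\top$ at the positions in $W$ can be computed in time $\Ot(N^{1+2\kappa}+|W|N^\kappa)$. For fixed $Y$ and $W$, the computation applies only linear operations to the entries of $P$.
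\end{lemma}

\begin{proof}
Note that $1+2\kappa=1.999$. We may assume that $N$ exceeds a large constant. Set
\[ z=\Big\lfloor\frac{\log_2N}{1150}\Big\rfloor,\qquad k=2z,\qquad r=280z,\qquad \Lambda=\binom rk,\qquad \ell=\lfloor\sqrt\Lambda\rfloor. \]
Then $2^z=\Theta(N^{1/1150})$. By Stirling's formula, as $z\to\infty$,
\begin{align*}
\tfrac1z\log_2\Lambda&\to2\log_2140+278\log_2\tfrac{140}{139}=17.1336\ldots,\\
\tfrac1z\log_2\tbinom rz&\to\log_2280+279\log_2\tfrac{280}{279}=9.569\ldots.
\end{align*}
So for large $N$,
\begin{equation}\label{eq:binomials}
2^{17.133z}\le\Lambda\le2^{17.134z}\qquad\text{and}\qquad\binom rz\le2^{9.57z}.
\end{equation}

\emph{Layout.} Let $N_0=\lceil N/(\ell4^{r-k})\rceil$ and $d_0=\lceil N^\rho/9^k\rceil$. Both fractions exceed $1$, so rounding up loses at most a factor of two. Pad $P$ and $Y$ with zeros. Index their rows by $[\ell]\times\Sigma^{r-k}\times[N_0]$ and their columns by $[9^k]\times[d_0]$.

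Assign a distinct set $I$ to each pair $(i,i')\in[\ell]^2$. For this pair, identify $\Sigma^{r-k}$ with $\Sigma^{\overline I}$ and $[9^k]$ with $\Phi_I\times\Phi_I$. For $h,h'\in[N_0]$ and $j\in[d_0]$, define $F_{h,j}$ and $G_{h',j}$ by \eqref{eq:FG}, using the data
\[ x_{\alpha,\beta}(u)=P\big[(i,u,h),((\alpha,\beta),j)\big],\qquad y_{\alpha,\beta}(v)=Y\big[(i',v,h'),((\alpha,\beta),j)\big] \]
for $\alpha,\beta\in\Phi_I$. Unassigned sets $I$ get zero data.

Consider the entry of $PY^\top$ in row $(i,u_0,h)$ and column $(i',v_0,h')$. It is the sum over $j\in[d_0]$ of the left side of \eqref{eq:identity}, taken for the functions $F_{h,j},G_{h',j}$ and the cell $(I,u_0,v_0)$. We evaluate the right side instead, in three steps.

\emph{Step 1: Fourier coefficients.} Tabulate each of the $2N_0d_0$ functions on all $16^r$ points. Each value is a signed sum of $\Lambda9^k$ inputs. Then, for each of the $\Lambda16^{r-k}$ cells, compute the at most $36^z\le9^k$ Fourier coefficients used in the second sum of \eqref{eq:identity}. Each is a signed average of $16^k$ values. By \eqref{eq:binomials}, the number of operations is
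\[ O(N_0d_0\cdot\Lambda9^k16^r)=O\big(N^{1+\rho}\sqrt\Lambda\,4^{r+k}\big)=O\big(N^{1.50051+572.567/1150}\big)=O(N^{1.9984}). \]

\emph{Step 2: shared tables.} For every $J\subseteq[r]$ with $|J|\le z$, compute the table
\[ Z_J\big[(u,h),(v,h')\big]=\sum_{j\in[d_0]}F^J_{h,j}(u,v)\,G^J_{h',j}(u,v)\qquad(u,v\in\Sigma^{\overline J},\ h,h'\in[N_0]). \]
By Lemma~\ref{lem:factor}, $Z_J$ is a matrix product with inner index $(\alpha,\beta,j)$. Its outer dimensions are $4^{r-|J|}N_0$, and its inner dimension is at most
\[ d_1:=|\Phi|^2d_0=\Lambda^29^kd_0=O\big(N^{\rho+34.268/1150}\big)=O(N^{.53031}). \]
Each entry of the two factors takes $O(4^{|J|}3^k)$ operations to compute from its definition. Writing down the factors for all $J$ therefore costs
\[ \Ot\Big(\tbinom rz4^rN_0\cdot3^kd_1\Big)=\Ot\Big(N^{1+\rho}\tbinom rz\Lambda^{3/2}12^k\Big)=O(N^{1.54}). \]
Cut $Z_J$ into $16^{z-|J|}$ square blocks of side
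\[ N_1:=4^{r-z}N_0=O\big(N4^z/\sqrt\Lambda\big)=O\big(N^{1-6.5665/1150}\big)=O(N^{.99429}). \]
For $i<z$ we have $\binom r{i+1}\ge16\binom ri$. So the total number of blocks is
\[ \sum_{i\le z}\binom ri16^{z-i}\le(z+1)\binom rz=O(N^{.00833}). \]
Each block is an $N_1\times d_1\times N_1$ product. By \eqref{eq:rect}, computing all the blocks has exponent at most
\[ .00833+2(.99429)+\frac{(1.06062-.99429)^2}{2.12124}<.00833+1.98858+.00208=1.99899. \]

\emph{Step 3: the prescribed entries.} Fix a position in $W$. After summing over $j$, each term $\E_Q[F^JG^J]$ of \eqref{eq:identity} is an average of at most $16^k$ entries of $Z_J$. The first sum thus costs $O(2^k16^k)=O(N^{.01})$ operations. We evaluate the second sum for each $j$ from the coefficients of Step 1. Since $\log_2(9/4)>1.169$, this costs
\[ O(36^zd_0)=O\big(N^\rho(4/9)^z\big)=O\big(N^{.50051-1.169/1150}\big)=O(N^\kappa). \]

The three steps together meet the time bound. Every multiplication, including those in the bilinear algorithm of Step 2, is either by a constant or between a linear form in $P$ and a linear form in $Y$. This proves the last claim.
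\end{proof}

The standard transposition principle (see \cite[Chapter 13]{BCS97}) turns this into a product of a sparse matrix and a dense matrix.

\begin{corollary}\label{cor:spmm}
Let $X\in\cR^{N\times N}$ and $Y\in\cR^{N\times d}$ with $d\le N^\rho$. Then $XY$ can be computed in time $\Ot(N^{1+2\kappa}+\nnz(X)N^\kappa)$.
\end{corollary}

\begin{proof}
Let $W$ be the support of $X$, and let $\mathcal L$ be the linear map $P\mapsto(PY^\top)|_W$. For every $P$ we have $\langle X|_W,\mathcal L(P)\rangle=\langle XY,P\rangle$, so $XY=\mathcal L^\top(X|_W)$.

Run Lemma~\ref{lem:masked} with the given $Y$ and with $P$ as a formal input, and record the operations that involve $P$. This yields a directed acyclic graph with edge labels in $\cR$ that computes $\mathcal L$, where each non-input node is the weighted sum of its in-neighbors. The coefficient of an input in an output is the sum, over all paths between them, of the product of the labels. Reversing every edge therefore gives a graph of the same size that computes $\mathcal L^\top$. Evaluate it on $X|_W$.
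\end{proof}

\subsection{Arbitrary shapes}

Away from the critical case, either the naive method or a dense algorithm is fast enough.

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Let $m=\nnz(X)+\nnz(Y)+ab$. If $b>n$, cut $Y$ into $\lceil b/n\rceil$ groups of at most $n$ columns. Since $\nnz(X)\le an$, the values of $m$ for these instances sum to $O(m)$. Treat $a>n$ in the same way. After transposing if necessary, we may assume $b\le a\le n$.

Let $N=\min\{n,\lceil m^{1/(1+\kappa)}\rceil\}$, so that $N^{1+\kappa}=O(m)$. We show that time $\Ot(mN^\kappa)$ suffices. Call an inner index \emph{light} if its row of $Y$ has at most $N^\kappa$ nonzeros. The contribution of all light indices is computed naively in time $\Ot(mN^\kappa)$. If $b\le N^\kappa$, then every index is light and we are done. So assume $b>N^\kappa$.

At most $N$ inner indices remain, and $a\le N$. This is clear if $N=n$. Otherwise, both quantities are at most $m/N^\kappa\le N$. We are left with an $a\times N\times b$ product in which
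\begin{equation}\label{eq:reduced}
N^\kappa<b\le a\le N\qquad\text{and}\qquad m=\Omega\big(\max\{ab,N^{1+\kappa}\}\big).
\end{equation}
If $b\le N^\rho$, pad $X$ to $N$ rows and apply Corollary~\ref{cor:spmm}. This takes time $\Ot(N^{1+2\kappa}+mN^\kappa)=\Ot(mN^\kappa)$.

Otherwise write $a=N^x$ and $b=N^y$, so that $(x,y)$ lies in the triangle $\rho\le y\le x\le1$. Cut the inner dimension into $O(N^{1-x})$ pieces of size $a$, and multiply densely. Since $x\le2y$, the bound \eqref{eq:rect} gives the exponent
\[ \phi(x,y)=1+y+\frac{x^2}{4y}. \]
We claim that throughout the triangle,
\[ \psi(x,y):=\phi(x,y)-\max\{x+y,1+\kappa\}\le\kappa-7\cdot10^{-6}. \]
Both partial derivatives of $\phi$ lie in $[0,1]$. So $\psi$ is nondecreasing in both variables below the line $x+y=1+\kappa$, and nonincreasing in both above it. From a point below the line move straight towards $(1,1)$, and from a point above it move straight towards $(\rho,\rho)$. In either case we reach the line inside the triangle without decreasing $\psi$. As $\phi$ is convex, it remains to check the two endpoints of this segment:
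\[ \phi(.99899,.50051)<1.998993\qquad\text{and}\qquad\phi(.74975,.74975)<1.94. \]
Both values are at most $1+2\kappa-7\cdot10^{-6}$, which proves the claim.

To use only finitely many bilinear identities, round $x$ and $y$ up to multiples of $10^{-6}$. This increases $\phi$ by at most $2\cdot10^{-6}$. For each rounded shape, fix an identity whose exponent exceeds the bound \eqref{eq:rect} by at most $10^{-6}$. By the claim and \eqref{eq:reduced}, the time is $\Ot(mN^\kappa)$.
\end{proof}

\begin{remark}\label{rem:old}
With $\kappa=.5275$, the theorem needs neither Theorem~\ref{thm:rect} nor Lemma~\ref{lem:masked}. For this value, $\omega(1,1,\kappa)<1+2\kappa$ by \cite[Table 1]{ADVXXZ25}. The reduction to \eqref{eq:reduced} is unchanged. With $b=N^y$, cut or pad $X$ into blocks of $\lceil N^{1+\kappa-y}\rceil$ rows. There are $O(m/N^{1+\kappa})$ blocks. By convexity and symmetry, $\omega(1+\kappa-y,1,y)\le\omega(1,1,\kappa)$. After rounding $y$ to a fine enough grid, each block therefore takes time $O(N^{1+2\kappa})$. Section~\ref{sec:dynamic} does not depend on the value of $\kappa$.
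\end{remark}

\end{document}
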